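\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fthm}{Theorem}
\renewcommand{\thefthm}{\Alph{fthm}}
\newcommand{\K}{\mathbb K}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bI}{\mathbf I}\newcommand{\bN}{\mathbf N}\newcommand{\bB}{\mathbf B}
\newcommand{\bS}{\mathbf S}\newcommand{\bQ}{\mathbf Q}\newcommand{\bv}{\mathbf v}
\newcommand{\bO}{\mathbb O}\newcommand{\bW}{\mathbb W}\newcommand{\bX}{\mathbb X}
\newcommand{\sQ}{\mathscr Q}\newcommand{\tQ}{\widetilde{\mathscr Q}}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}\newcommand{\tI}{\mathtt I}
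\newcommand{\af}{\mathrm{af}}\newcommand{\ra}{\mathrm{rat}}
\newcommand{\Np}{\mathbf N^-_{\mathrm{pol}}}\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\la}{\lambda}\newcommand{\al}{\alpha}
\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Proj}{Proj}

\title{A short proof of the Frobenius splitting and normality of
semi-infinite Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato proved that, in odd characteristic, the semi-infinite flag manifold has a
canonical Frobenius splitting compatible with its Schubert and opposite
Schubert varieties. He deduced that their intersections are normal in zero or
large characteristic. We give a short proof of this theorem which works in
every characteristic, normality included. The splitting is the transpose of a
Frobenius contraction of extremal weight modules. Normality is inherited,
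degree by degree, from affine Schubert varieties.
\end{abstract}

\section*{Introduction}

The spaces of quasi-maps from $\mathbb P^1$ to a flag variety \cite{FM99} are
finite-dimensional models of the semi-infinite flag manifold. Kato
\cite{Kat21} constructed the latter as an ind-scheme $\bQ^\ra$ over $\Z$ from
Kashiwara's extremal weight modules, and he recognized the quasi-map spaces
among its Richardson varieties. This paper reproves his theorem on the
geometry of these varieties.

Let $G$ be a simply connected simple group over an algebraically closed field
$\K$. Let $W_\af$ be its affine Weyl group and let $\bI^\pm$ be opposite
Iwahori subgroups. Each $w\in W_\af$ gives a torus fixed point
$p_w\in\bQ^\ra$, with orbits $\bO(w)=\bI^+p_w$ and $\bO^-(w)=\bI^-p_w$. The
Richardson variety $\sQ(v,w)$ is the scheme-theoretic intersection
$\overline{\bO(w)}\cap\overline{\bO^-(v)}$. Precise definitions are in
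\S\ref{ss:schemes}.

\begin{fthm}\label{main}
Let $\K$ have any characteristic, and let $v,w\in W_\af$.
\begin{enumerate}
\item \textup{(Theorem \ref{split})} If $\operatorname{char}\K>0$, then
$\bQ^\ra$ has an $\bI^\pm$-canonical Frobenius splitting compatible with every
$\overline{\bO(w)}$ and every $\overline{\bO^-(v)}$.
\item \textup{(Corollary \ref{red} and Theorem \ref{normal})} The scheme
$\sQ(v,w)$ is reduced. It is irreducible whenever it is nonempty.
\item \textup{(Theorem \ref{normal})} The scheme $\sQ(v,w)$ is normal, and in
particular weakly normal.
\item \textup{(Theorem \ref{DP})} For $\beta\in Q^\vee_+$, the $\K$-points of
$\sQ(w_0t_\beta,e)$ are the Drinfeld--Pl\"ucker data of degree $\beta$, and
this scheme is isomorphic to the variety of quasi-maps of degree $\beta$.
\end{enumerate}
\end{fthm}

This contains \cite[Theorem B]{Kat21}, the second theorem in the introduction
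of that paper. There characteristic $2$ is excluded, and normality (as well as
irreducibility for general $v$) requires zero or large characteristic. As far
as we know, the remaining cases are new. The normality of complex quasi-map
spaces is due to Braverman and Finkelberg \cite{BF14}. On the way we recover
the integrality of the Schubert varieties and the description of
$\bQ^\ra(\K)$. We do not discuss the coarse representability statement, the
parabolic variants, or the cohomological results of \cite{Kat21}.

Kato's splitting comes from the thick affine flag manifold. To transport it,
he uses a filtration of integrable highest weight modules by global Weyl
modules, and an Ext-vanishing theorem proved with Demazure functors. For
normality he uses resolutions by spaces of stable maps, the geometry of
Gromov--Witten varieties, and a passage to characteristic zero and back. We
need none of these, and we assume no theorem about quasi-map or zastava
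spaces. Apart from standard facts on loop groups, our inputs are the classical
geometry of affine Schubert varieties (Theorem \ref{aff}) and basic properties
of the modules that define $\bQ^\ra$ (Theorem \ref{kas}).

The proof has two steps. First, the extremal weight module $\bX(\la)$ keeps
its universal property modulo $p$. A property of this kind is also central in
\cite{Kat21}; here it follows by counting dimensions in one short exact
sequence. Letting $E_i^{(n)},F_i^{(n)}$ act on $\bX(p\la)$ by
$E_i^{(pn)},F_i^{(pn)}$ then gives a map $\bX(\la)\to\bX(p\la)$. Its transpose
is the splitting, and all the compatibilities can be read off at once. This
contraction goes back to Lusztig \cite[Chapter 35]{Lus93} and Littelmann
\cite{Lit98}; see also \cite{GK11}. Kumar and Littelmann \cite{KL02} used it
to split ordinary flag varieties. To cover small primes, we derive it from the
Mehta--Ramanathan splitting \cite{MR85}.

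Second, near a torus fixed point, $\sQ(v,w)$ is formally a product of two
cones. This adapts the decomposition of Knutson, Woo and Yong \cite{KWY13}. In
any bounded range of degrees, each cone has the same functions as a
transversal slice in an affine Schubert variety, so it is normal. This limit
argument is the one Braverman and Finkelberg \cite[\S2]{BF14} used for zastava
spaces and the affine Grassmannian. See \cite{FKRD} for a related comparison
with the affine flag variety.

Section one fixes notation and states the inputs. Section two constructs the
splitting. Section three describes the points of $\sQ(v,w)$ as quasi-maps, and
section four proves normality.

\section{Preliminaries}

The letter $k$ denotes an arbitrary field, and ${}^\vee$ denotes the
restricted dual of a graded space. We omit the base ring when it is clear.

\subsection{Loop groups and the semi-infinite order}\label{ss:groups}

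We regard $G$ as split over $\Z$, with opposite Borel subgroups $B=HN$ and
$HN^-$ and Weyl group $W\ni w_0$. We use the usual notation
$\al_i,\varpi_i$ $(i\in\tI)$, $\rho$, $P\supset P_+$, $Q\supset Q_+$,
$Q^\vee\supset Q^\vee_+$, and $\tI_\af=\tI\cup\{0\}$. Put $T=H\times\Gm$,
where $\Gm$ rotates loops. Elements of $W_\af=W\ltimes Q^\vee$ and their lifts
to $G(\Z[z^{\pm1}])$ are denoted by the same letters, with
$t_\beta=z^{-\beta}$. Each $i\in\tI_\af$ gives a subgroup $\SL(2,i)$, and
these subgroups generate $G(\K[z^{\pm1}])$.

Let $\bI=\bI^+\subset G[\![z]\!]$ and $\bI^-\subset G[\![z^{-1}]\!]$ be the
preimages of $B$ and $HN^-$. Let $\bN^\pm$ be their pro-unipotent radicals,
and put $\Np=\bN^-\cap G[z^{-1}]$. For $w\in W_\af$, multiplication gives the
Iwahori factorization
\begin{equation}\label{iwa}
\bI^\pm\cong\bB_w^\pm\times\bS_w^\pm ,
\end{equation}
where $\bB_w^\pm$ and $\bS_w^\pm$ are the intersections of $\bI^\pm$ with the
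$w$-conjugates of the loop groups of $B$ and $N^-$.

For $\gamma\in Q^\vee$, we write $\gamma\gg0$ if all $\pr{\gamma,\al_i}$ are
sufficiently large. The semi-infinite order is defined by
\[
u\preceq w\iff uz^\gamma\le wz^\gamma\text{ in the Bruhat order for }\gamma\gg0 .
\]
It is invariant under right translation by $Q^\vee$, and it inherits the
lifting property of the Bruhat order. We have $s_iw\succ w$ if the finite part
of $w^{-1}\al_i$ is negative, and $s_iw\prec w$ otherwise. In the first case
we call $w\to s_iw$ an \emph{ascent}. The formula
$\ell(uz^{\pm\gamma})=2\pr{\gamma,\rho}\mp\ell(u)$, for $u\in W$ and
$\gamma\gg0$, has two consequences.
\begin{enumerate}
\item[(O1)] The number $\ell(u)+2\pr{\beta,\rho}$ increases strictly when
$ut_\beta$ decreases strictly.
\item[(O2)] For $w\in W_\af$ and $\gamma\gg0$, reduced words of $wz^\gamma$
and $z^\gamma w^{-1}$ give chains of ascents from $t_\gamma$ to $w$ and from
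$w$ to $t_{-\gamma}$.
\end{enumerate}

Let $V_i$ be the Weyl module generated by a lowest weight vector $v_i$ of
weight $-\varpi_i$. The map $g\mapsto(gv_i)_i$ identifies $G/N^-$ with a
closed subvariety
\[
\cC\subset\prod_{i\in\tI}(V_i\setminus\{0\}),
\]
on which the right action of $H$ rescales the components. The open subset
where all lowest weight coordinates are nonzero is $B\cdot(v_i)_i\cong B$.

\subsection{Affine Schubert varieties}

Let $\Fl=G(\!(z)\!)/\bI$ over $k$, and let $\Fl(y)$ be the reduced closure of
$\bI y\bI/\bI$. For a word $\mathbf i=(i_1,\dots,i_l)$ in $\tI_\af$, let
$\pi:Z_{\mathbf i}\to\Fl$ be the Bott--Samelson map. The variety
$Z_{\mathbf i}$ has an open chart $\mathbb A^l$ on which
\[
\pi(\xi)=\exp(\xi_1F_{i_1})\cdots\exp(\xi_lF_{i_l})\,\bI .
\]
Here $E_i,F_i$ $(i\in\tI_\af)$ are the Chevalley generators of
$\g[z^{\pm1}]$.

\begin{thm}[\cite{Mat88,Fal03,Kum02}; see also {\cite[Theorem 0.3]{PR08}}]
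\label{aff}\leavevmode
\begin{enumerate}
\item The orbit map $\Np\to\Fl$ is an open immersion, and every $\Fl(y)$ is
normal.
\item For $x\le y$, let $\Fl(x,y)$ be the reduced intersection of $\Fl(y)$
with $\Np x\bI/\bI$. Through $n\mapsto nx\bI$, it is a closed subvariety of
$\Np\cap x\Np x^{-1}$. The action map identifies
$(\bN^+\cap x\Np x^{-1})\times\Fl(x,y)$ with an open subset of $\Fl(y)$.
\item The anticanonical bundle of $Z_{\mathbf i}$ has a section whose divisor
on $\mathbb A^l$ is $\xi_1\cdots\xi_l=0$.
\end{enumerate}
\end{thm}

The section in 3) is the product of the equation of the boundary and the
highest weight coordinate for the sum of the affine fundamental weights. By
2), $\Fl(x,y)$ is an irreducible normal affine variety, and it meets
$\bI y\bI/\bI$ in a dense subset. For any word, reduced or not, the image of
$\pi$ is some $\Fl(y)$ and $\pi_*\cO_{Z_{\mathbf i}}=\cO_{\Fl(y)}$. This
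follows from 1), since each letter contributes either a proper birational map
or a $\mathbb P^1$-bundle over a Schubert variety.

\subsection{Extremal weight modules}\label{ss:modules}

Let $U^+_\Z$ and $U^-_\Z$ be the rings generated by the divided powers
$E_i^{(n)}$ and $F_i^{(n)}$, respectively. They are the distribution algebras
of $\bN^\pm$, so $(U^\pm_\Z)^\vee=\Z[\bN^\pm]$ \cite{Gar78}.

By a \emph{module} we mean an integrable level zero module of the modified
enveloping algebra. Explicitly \cite[\S31.1]{Lus93}, this is a
$(P\oplus\Z\delta)$-graded space with graded actions of $U^\pm$ such that each
vector is killed by $E_i^{(n)}$ and $F_i^{(n)}$ for large $n$, the operators
$E_i^{(a)}$ and $F_j^{(b)}$ commute for $i\ne j$, and
\begin{equation}\label{comm}
E_i^{(a)}F_i^{(b)}=\sum_{r\ge0}\binom{a-b+\pr{\al_i^\vee,\mu}}{r}
F_i^{(b-r)}E_i^{(a-r)}
\end{equation}
on vectors of weight $\mu$. Each $\SL(2,i)$ acts on a module. The two
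components of a weight are called its $P$-weight and its degree.

For $\la\in P_+$, a \emph{$\la$-vector} is a vector $m$ of weight $-\la$ such
that the $P$-weights of the submodule it generates lie in $-\la+Q_+$. Put
$m_w=wm$; changing the lift of $w$ changes only the sign. The set of
$P$-weights is $W$-stable. So for an ascent $w\to s_iw$, the vectors $m_w$ and
$m_{s_iw}$ are highest and lowest weight vectors for $\SL(2,i)$. With
\eqref{comm}, this gives
\begin{equation}\label{asc}
U^+m_w\subset U^+m_{s_iw},\quad\text{and }U^+m_{s_iw}\text{ is
$\SL(2,i)$-stable.}
\end{equation}
By (O2), the spaces $U^+m_w$ form a directed system in which the translations
are cofinal. Their union is the submodule generated by $m$.

The group $\bI$ acts on $(U^+m_w)^\vee$, and so does any parahoric subgroup
whose distributions preserve $U^+m_w$. By \eqref{asc}, this applies to
$G[\![z]\!]$ when $w$ is a translation. Matrix coefficients therefore give an
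injection
\begin{equation}\label{coef}
(U^+m_{t_\beta})^\vee\hookrightarrow S(\la),
\end{equation}
where $S(\la)$ is the space of functions $f$ on $G[\![z]\!]$ with
$f(ghn)=\la(h)^{-1}f(g)$ for $h\in H$ and $n\in N^-[\![z]\!]$. Restriction to
the cosets $gG$ shows that $S(\la)=0$ if $\la\in P$ is not dominant.

Let $\bX(\la)_\Z$ be the specialization at $q=1$ of the integral form of
Kashiwara's extremal weight module with generator $\bv_\la$ of weight $-\la$.
Put $\bv_{w,\la}=w\bv_\la$ and
\[
\bW_w(\la)=U^+\bv_{w,\la},\qquad \bW^-_w(\la)=U^-\bv_{w,\la}.
\]
(Our $\bW_w(\la)$ is the module $\bW_{ww_0}(-w_0\la)$ of \cite{Kat21}. The
labels of the schemes below agree with the labels used there.)

\begin{thm}\label{kas}
Let $\la\in P_+$.
\begin{enumerate}
\item The generator $\bv_\la$ is a $\la$-vector. For $\beta\in Q^\vee$ there
is a degree-shifting automorphism $\tau_\beta$ of $\bX(\la)_\Z$ with
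$\tau_\beta\bv_\la=\bv_{t_\beta,\la}$.
\item There is a $\Z$-basis of $\bX(\la)_\Z$ such that each $\bW_w(\la)_\Z$
and each $\bW^-_w(\la)_\Z$ is spanned by a subset of it.
\item $\bW_e(\la)_\C$ is the global Weyl module. That is, it is the
$\g[z]$-module generated by a vector $\bv_\la$ of weight $-\la$ with relations
$\mathfrak n^-[z]\bv_\la=0$ and $E_i^{\pr{\al_i^\vee,\la}+1}\bv_\la=0$
$(i\in\tI)$.
\end{enumerate}
\end{thm}

Parts 1) and 2) are due to Kashiwara: see \cite[Proposition 8.2.2]{Kas94},
\cite[Corollary 5.2]{Kas02} and \cite[\S\S2.6, 2.8]{Kas05}. Part 3) combines
work of Beck--Nakajima, Chari--Loktev, Fourier--Littelmann and Naoi; see
\cite[Theorem 1.6]{Kat18}.

\begin{lem}\label{univ}
Suppose that $\bW_e(\la)^\vee\to S(\la)$ is bijective over $k$. Then for every
$\la$-vector $m$ in a module $M$ over $k$, there is a homomorphism
$\bX(\la)\to M$ with $\bv_\la\mapsto m$.
\end{lem}

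\begin{proof}
Let $M'\subset\bX(\la)\oplus M$ be generated by the $\la$-vector
$m'=(\bv_\la,m)$. The first projection and \eqref{coef} give injections
\[
\bW_{t_\beta}(\la)^\vee\hookrightarrow(U^+m'_{t_\beta})^\vee\hookrightarrow S(\la).
\]
Using $\tau_\beta$, the hypothesis shows that the composite is bijective.
Hence $U^+m'_{t_\beta}\cong\bW_{t_\beta}(\la)$. Taking the union over $\beta$
gives $M'\cong\bX(\la)$, so $M'$ is the graph of the required map.
\end{proof}

The hypothesis holds over $\C$. Indeed, $S(\la)$ embeds in $\C[\bN^+]$, so
$S(\la)^\vee$ is generated by evaluation at $1$, which satisfies the relations
of Theorem \ref{kas} 3). Applying the lemma over $\C$ and restricting to
$\Z$-forms, we obtain:
\begin{itemize}
\item \emph{coproducts} $\bX(\la+\mu)\to\bX(\la)\otimes\bX(\mu)$, with
$\bv_{\la+\mu}\mapsto\bv_\la\otimes\bv_\mu$;
\item maps $\kappa_i:\bX(\varpi_i)\to V_i[z^{\pm1}]$, with
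$\bv_{\varpi_i}\mapsto v_i$;
\item a linear automorphism of $\bX(\la)$, with $\bv_\la\mapsto w_0\bv_\la$,
which twists the action by $g(z)\mapsto w_0g(z^{-1})w_0^{-1}$.
\end{itemize}
The last map exchanges $\bW_{ut_\beta}(\la)$ and
$\bW^-_{w_0ut_{-\beta}}(\la)$ for $u\in W$. Thus each statement about $\bI^+$
and $z=0$ has a \emph{mirror image} about $\bI^-$ and $z=\infty$.

\subsection{Semi-infinite Schubert and Richardson varieties}\label{ss:schemes}

We now recall the definitions of \cite{Kat21}. The coproducts make
\[
R_w=\bigoplus_{\la\in P_+}\bW_w(\la)^\vee,\quad
R^-_v=\bigoplus_{\la\in P_+}\bW^-_v(\la)^\vee,\quad
R^v_w=\bigoplus_{\la\in P_+}\bigl(\bW_w(\la)\cap\bW^-_v(\la)\bigr)^\vee
\]
into commutative rings. The intersections here have bounded degree, so they
are finite-dimensional. For such a ring $R$, let $\Proj R$ be the quotient by
$H$ of the open subset of $\operatorname{Spec}R$ on which no $R(\varpi_i)$
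vanishes identically. Set
\[
\bQ(w)=\Proj R_w,\qquad \bQ^-(v)=\Proj R^-_v,\qquad \sQ(v,w)=\Proj R^v_w .
\]
Thus $\sQ(v,w)=\bQ(w)\cap\bQ^-(v)$ as closed subschemes of
$\Proj\bigoplus_\la\bX(\la)^*$. Put
\[
\bQ^\ra=\bigcup_w\bQ(w),\qquad\sQ=\bigcup_{v,w}\sQ(v,w).
\]
By \eqref{asc} and its mirror image, both unions are directed and are stable
under every $\SL(2,i)$.

The vectors $(\bv_{w,\la})_\la$ define the point $p_w$. The subschemes of
$\bQ^\ra$ in Theorem \ref{main} are $\overline{\bO(w)}=\bQ(w)$ and
$\overline{\bO^-(v)}=\bigcup_w\sQ(v,w)$. Lemma \ref{cell} and Theorem
\ref{normal} show that they are indeed orbit closures.

We call the coefficients of the maps $\kappa_i$ \emph{Pl\"ucker coordinates}.
They define a rational map
\[
\psi:\bQ^\ra\dashrightarrow\prod_{i\in\tI}\mathbb P\bigl(V_i(\!(z)\!)\bigr).
\]

\section{Frobenius splitting of semi-infinite flag manifolds}

\subsection{The universal property in positive characteristic}

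In this subsection the base field is $k$. Let $\Delta_{w,i}\in R_w(\varpi_i)$
be the Pl\"ucker coordinate dual to $\bv_{w,\varpi_i}$, and put
$\Delta_i=\Delta_{e,i}$.

\begin{lem}\label{cell}
The ring $R_w$ is a domain, in which the Pl\"ucker coordinates satisfy the
equations of $\cC$. Its localization at the $\Delta_{w,i}$ is $k[\bB^+_w]$,
and is generated by the Pl\"ucker coordinates and the $\Delta_{w,i}^{-1}$. In
particular, the open subset of $\bQ(w)$ where all $\Delta_{w,i}$ are nonzero
is the orbit $\bO(w)\cong\bB_w^+/H$.
\end{lem}

\begin{proof}
The vector $\bv_{w,\la}$ generates $\bW_w(\la)$, and it is fixed by $\bS^+_w$
for weight reasons. So matrix coefficients embed $R_w$ in
$k[\bI/\bS^+_w]=k[\bB^+_w]$. This proves the first assertion, and the
$\Delta_{w,i}$ become units.

The ring $k[B]$ is generated by the coordinates of the vectors $bv_i$ and the
inverses of their lowest weight coordinates. For $b\in w^{-1}\bB_w^+w$, the
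lowest weight coordinate of $bv_i$ is a power series with constant term
$\Delta_{w,i}$. The coefficients of its inverse are polynomials in its own
coefficients and $\Delta_{w,i}^{-1}$. Hence the stated elements generate
$k[\bB_w^+]$.
\end{proof}

\begin{prop}\label{BW}
For $i\in\tI$ we have $R_e/(\Delta_i)=R_{s_i}$. Moreover
$\bW_e(\la)^\vee=S(\la)$ for all $\la\in P_+$. Thus Lemma \ref{univ} applies
over every field.
\end{prop}

\begin{proof}
Put $S=\bigoplus_\la S(\la)\supset R_e$, and consider the complex
\[
0\longrightarrow R_e(\la-\varpi_i)\xrightarrow{\ \Delta_i\ }R_e(\la)
\longrightarrow R_{s_i}(\la)\longrightarrow0 .
\]
Its first term is zero if $\la-\varpi_i\notin P_+$, and its second map is
restriction of functions to $\bI s_i$. The divisor of $\Delta_i$ on
$G[\![z]\!]$ is the preimage of the divisor $\overline{Bs_iN^-}\subset G$. It
is reduced and irreducible, and $\bI s_iN^-$ is dense in it. So an element of
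$S$ that vanishes on $\bI s_i$ is divisible by $\Delta_i$ in $S$. Over $\C$ we
have $R_e=S$, so the complex is exact.

Over $k$, the first map is injective by Lemma \ref{cell}, and the second is
surjective by definition. By Theorem \ref{kas} 2), the weight spaces have the
same finite dimensions as over $\C$. Hence the complex is exact over $k$.

It follows that $f\in S$ and $\Delta_if\in R_e$ imply $f\in R_e$, because
$\Delta_if$ vanishes on $\bI s_i$. Since
$S\subset k[\bB_e^+]=R_e[\Delta_i^{-1}:i\in\tI]$, we conclude that $S=R_e$.
\end{proof}

\subsection{Frobenius contraction}

In this subsection the base field is $\F_p$. A \emph{Frobenius splitting} of
an $\F_p$-algebra is an additive endomorphism $\phi$ with $\phi(1)=1$ and
$\phi(f^pg)=f\phi(g)$. It is \emph{compatible} with a quotient if it preserves
the kernel. The same definitions apply to sheaves, and a splitting of an
ind-scheme is a compatible family of splittings. A splitting extends
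semilinearly from $\F_p$ to $\K$. The basic example is the splitting $C$ of a
(Laurent) polynomial ring which sends $\xi^{pa}$ to $\xi^a$ and kills all
other monomials.

A splitting over $\K$ is \emph{$\bI^+$-canonical} \cite[\S4.1]{BK05} if it
commutes with $T$ and, for each $i\in\tI_\af$,
\[
\exp(cE_i)\,\phi\bigl(\exp(-cE_i)f\bigr)=\sum_{j=0}^{p-1}\phi_{i,j}(c^jf)
\qquad(c\in\K)
\]
for some additive maps $\phi_{i,j}$ with $\phi_{i,j}(f^pg)=f\phi_{i,j}(g)$.
Replacing $E_i$ by $F_i$ defines \emph{$\bI^-$-canonical}.

\begin{lem}\label{Fr}
The assignments $E_i^{(n)}\mapsto E_i^{(pn)}$ and
$F_i^{(n)}\mapsto F_i^{(pn)}$ define algebra endomorphisms of $U^+$ and $U^-$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $U^-$. Allowing zero exponents, we can write
any relation among the generators as $\sum_ac_aF^{(a)}=0$, where
$F^{(a)}=F_{i_1}^{(a_1)}\cdots F_{i_l}^{(a_l)}$ for a single word $\mathbf i$.

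Let $\sigma$ be the section in Theorem \ref{aff} 3). Through the Cartier
operator, $\sigma^{p-1}$ defines a splitting of $Z_{\mathbf i}$ which equals
$C$ on $\mathbb A^l$ \cite[\S1.3]{BK05}. Since
$\pi_*\cO_{Z_{\mathbf i}}=\cO_{\Fl(y)}$, the operator $C$ preserves the ring
of functions pulled back from $\Fl(y)\cap\Np$. These functions are the
polynomials $\sum_af(F^{(a)})\xi^a$ with $f\in(U^-)^\vee$.

So for every $f$ there is an $f'\in(U^-)^\vee$ with $f(F^{(pa)})=f'(F^{(a)})$
for all $a$. Hence every $f$ kills $\sum_ac_aF^{(pa)}$, and this element is
zero.
\end{proof}

\begin{thm}\label{split}
The rings $R_w$ carry Frobenius splittings which are compatible with each
other and with all the quotients $R^v_w$. They induce an $\bI^\pm$-canonical
splitting of $\bQ^\ra$ compatible with every $\overline{\bO(w)}$ and every
$\overline{\bO^-(v)}$.
\end{thm}

\begin{proof}
Let $M=\bigoplus_\mu\bX(p\la)_{p\mu}$, graded by $\mu\in P\oplus\Z\delta$. Let
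$U^\pm$ act on $M$ through Lemma \ref{Fr}. Modulo $p$, the number
$\binom{pn}{r}$ equals $\binom{n}{r/p}$ if $p\mid r$ and vanishes otherwise.
So \eqref{comm} holds, and $M$ is a module. The $P$-weights $\mu$ of the
submodule generated by $\bv_{p\la}$ satisfy $\mu+\la\in Q$ and
$p(\mu+\la)\in Q_+$. Thus $\bv_{p\la}$ is a $\la$-vector of $M$. Proposition
\ref{BW} gives a linear map $\Phi:\bX(\la)\to\bX(p\la)$ with
\begin{equation}\label{Phi}
\Phi\bv_\la=\bv_{p\la},\qquad \Phi E_i^{(n)}=E_i^{(pn)}\Phi,\qquad
\Phi F_i^{(n)}=F_i^{(pn)}\Phi .
\end{equation}
Induction on $\ell(w)$ gives $\Phi\bv_{w,\la}=\bv_{w,p\la}$. Hence
\begin{equation}\label{pres}
\Phi\,\bW_w(\la)\subset\bW_w(p\la),\qquad\Phi\,\bW^-_v(\la)\subset\bW^-_v(p\la).
\end{equation}
Define $\phi:R_w\to R_w$ as the transpose of $\Phi$ on each $R_w(p\la)$, and
as zero on $R_w(\mu)$ for $\mu\notin pP$.

For each word $\mathbf i$ there is a ring homomorphism
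$R_w\to\F_p[\xi_1,\dots,\xi_l][P]$, given by
\[
f\longmapsto f\bigl(\exp(\xi_1E_{i_1})\cdots\exp(\xi_lE_{i_l})\bv_{w,\la}\bigr)
\,e^\la\qquad(f\in R_w(\la)).
\]
These homomorphisms are jointly injective. By \eqref{Phi} they intertwine
$\phi$ with $C$, so $\phi$ is a splitting. The compatibilities follow from
\eqref{pres}. The rule $\phi(f/g)=\phi(fg^{p-1})/g$ carries $\phi$ to $\Proj$.

It remains to check that $\phi$ is canonical. It divides weights by $p$, so
its extension to $\K$ commutes with $T$. Put
$D(c)=\sum_nc^{pn}E_i^{(pn)}$. Then \eqref{Phi} gives
$\exp(cE_i)\,\phi=\phi\,D(c)$. Lucas' theorem gives $D(c)D(-c)=1$ and
$\exp(cE_i)=D(c)\sum_{j<p}c^jE_i^j/j!$. Therefore
\[
\exp(cE_i)\,\phi\bigl(\exp(-cE_i)f\bigr)
=\sum_{j=0}^{p-1}\phi\Bigl(\frac{(-E_i)^j}{j!}\,c^jf\Bigr).
\]
This has the required form, because the derivation $E_i$ commutes with
multiplication by $p$-th powers. The same computation applies to $F_i$ on the
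cofinal family of $\SL(2,i)$-stable schemes $\bQ(w)$.
\end{proof}

\begin{cor}\label{red}
Over every field, $R^v_w$ and $\sQ(v,w)$ are reduced.
\end{cor}

\begin{proof}
Over $\F_p$ the ring is split, hence reduced. By Theorem \ref{kas} 2), $R^v_w$
is obtained by base change from a ring that is free over $\Z$. A nilpotent
element of that ring is divisible by every prime, so it is zero. Thus $R^v_w$
is reduced over every prime field. Prime fields are perfect, and the claim
follows.
\end{proof}

\section{Richardson varieties as quasi-map spaces}

From now on the base field is $\K$.

\subsection{The points of $\bQ^\ra$}

\begin{prop}\label{points}
Every point of $\bQ(w)$ lies in $\bO(u)$ for some $u\preceq w$. The map $\psi$
is a morphism, and it induces a bijection
\[
\bQ^\ra(\K)\cong\cC\bigl(\K(\!(z)\!)\bigr)/H(\K)=G(\!(z)\!)/HN^-(\!(z)\!).
\]
\end{prop}

\begin{proof}
We claim that $\bQ(w)\setminus\bO(w)$ is covered by the $\bQ(u)$ with
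$u\prec w$. For $w=e$ this follows from Proposition \ref{BW}. Applying
$\tau_\beta$ gives it for all translations. By (O2), it remains to pass along
an ascent $w\to s_iw$.

The parahoric group $\SL(2,i)\bI=\bI\,\SL(2,i)$ acts on $\bQ(s_iw)$, and
\[
\SL(2,i)\bO(w)=\bO(w)\cup\bO(s_iw).
\]
A Borel subgroup of $\SL(2,i)$ preserves $\bQ(w)$, so $\SL(2,i)\bQ(w)$ is the
projection of a closed subset of $\mathbb P^1\times\bQ(s_iw)$. It is therefore
closed. It contains the dense orbit, so it equals $\bQ(s_iw)$. For $u\prec w$
we have $\SL(2,i)\bQ(u)\subset\bQ(\max(u,s_iu))$ by \eqref{asc}, and
$\max(u,s_iu)\prec s_iw$ by the lifting property. This proves the claim.

If a point $x\in\bQ(w)$ lay in no $\bO(u)$ with $u\preceq w$, it would lie in
$\bQ(u_nt_{\beta_n})$ for an infinite decreasing sequence with $u_n\in W$. By
(O1), $\sum_i\pr{\beta_n,\varpi_i}\to\infty$. But $\pr{\beta_n,\varpi_i}$ is
the lowest degree of $\bW_{u_nt_{\beta_n}}(\varpi_i)$. It is bounded above by
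any degree in which the $\varpi_i$-component of $x$ is nonzero, a
contradiction.

By Lemma \ref{cell}, $\psi$ is defined on $\bO(u)$ and maps it bijectively
onto the $\bI$-orbit of $(uv_i)_i$. The Iwasawa decomposition
$G(\!(z)\!)=\bigsqcup_u\bI uN^-(\!(z)\!)$ completes the proof.
\end{proof}

\subsection{The Pl\"ucker embedding of $\sQ(v,w)$}

Let $\cD$ be the set of tuples $x=(x_i)\in\prod_iV_i[z^{\pm1}]$ that lie in
$\cC(\K(z))$, modulo $H(\K)$. The tuples of bounded degree form a closed
subset of a finite-dimensional product of projective spaces.

\begin{prop}\label{emb}
The map $\psi$ is a closed immersion of $\sQ(v,w)$ into a finite-dimensional
product of projective spaces. In particular, $\sQ(v,w)$ is projective.
\end{prop}

\begin{proof}
After applying some $\tau_\beta$, we may assume that
$M(\la):=\bW_w(\la)\cap\bW^-_v(\la)$ lies in $\bW_e(\la)$ for all $\la$. Then
$\psi$ maps $\sQ(v,w)$ to $\mathbf P=\prod_i\mathbb P(V_i[z]_{\le n})$ for
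some $n$, with image in $\cD\cap\mathbf P$. Let $\Omega\subset\mathbf P$ be
the open set where the lowest weight coordinate of every $x_i(0)$ is nonzero.

The substitution $z\mapsto z+a$ preserves the relations in Theorem \ref{kas}
3), so it acts on $\bW_e(\la)_\C$. It fixes $E_i$ for $i\in\tI$. Writing
$E_0=F_\theta z$ with $\theta$ the highest root, it sends $E_0^{(r)}$ to
$\sum_ja^jF_\theta^{(j)}E_0^{(r-j)}$. It is therefore defined over $\Z[a]$,
and we may take $a\in\K$. Combining it with $g\in G$, we obtain automorphisms
$\sigma$ of the spaces $\bW_e(\la)$. They respect the coproducts and induce
the automorphism $x(z)\mapsto gx(z+a)$ of $\mathbf P$.

Now $\sigma$ identifies $\sQ(v,w)$ with the closed subscheme
$\Proj\bigoplus_\la(\sigma M(\la))^*$ of $\bQ(e)$. By Lemma \ref{cell}, the
map from this subscheme to $\mathbf P$ is a closed immersion over $\Omega$. So
$\sQ(v,w)\to\mathbf P$ is a closed immersion over each $\sigma^{-1}\Omega$.
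These open sets cover $\cD\cap\mathbf P$: given $x$, choose $a$ with all
$x_i(a)\ne0$, and then $g$ with $gx(a)=(v_i)_i$.
\end{proof}

Let $\cD(y,u)\subset\cD$ consist of the points whose expansions at $0$ and
$\infty$ lie in $\psi\bO(u)$ and $\psi\bO^-(y)$, respectively. These sets
partition $\cD$, and each has bounded degree. Call $x\in\cD$ \emph{regular} if
no $x_i$ has a zero on $\Gm$. The next lemma is a variant of the density of
maps among quasi-maps (cf.\ \cite{FM99}).

\begin{lem}\label{dense}
The regular points are dense in $\cD(y,u)$, and they lie in $\Np\,\psi(p_y)$.
The map $\psi$ identifies $\sQ(\K)$ with $\cD$, and $\bO(u)\cap\bO^-(y)$ with
$\cD(y,u)$.
\end{lem}

\begin{proof}
Let $x\in\cD(y,u)$, and let $h_i\in\K[z^{\pm1}]$ be the greatest common
divisor of the coordinates of $x_i$. Then $(x_i/h_i)_i$ is a morphism
$\Gm\to G/N^-$. It lifts to $G$, since $N^-$-torsors on affine schemes are
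trivial. Thus $x_i=h_igv_i$ for some $g\in G[z^{\pm1}]$.

Suppose that $h_i$ is not a unit, and put
\[
m_\epsilon=g\exp(\epsilon z^{-r}h_i^{-1}E_i)g^{-1}\qquad(\epsilon\in\K).
\]
This element fixes $x_j$ for $j\ne i$. It sends $x_i$ to
$g(h_iv_i+\epsilon z^{-r}E_iv_i)$, which has no zero on $\Gm$ if
$\epsilon\ne0$. We take $r$ so large that the expansion of $m_\epsilon$ at
$\infty$ lies in $\bI^-$. The expansion at $0$ defines a morphism
$\mathbb A^1\to\Fl$ sending $0$ to the base point. By Theorem \ref{aff} 1),
for $\epsilon$ near $0$ we have $m_\epsilon\in n_\epsilon\bI$, where
$n_\epsilon\in\Np$ is algebraic in $\epsilon$ and $n_0=1$.

So $n_\epsilon^{-1}m_\epsilon x$ is a curve in $\cD(y,u)$ through $x$. At its
other points, fewer of the components have zeros on $\Gm$. Induction proves
the density.

If $x$ is regular, we absorb the units $h_i$ into $g$, so $x=g\psi(p_e)$.
Write $g=byn$ with $b\in\bI^-$ and $n\in N^-(\!(z^{-1})\!)$. Write $n=n'n''$,
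with $n''\in N^-[z^{\pm1}]$ and with $n'$ so close to $1$ that
$yn'y^{-1}\in\bI^-$. Then $g(yn'')^{-1}\in\bI^-\cap G[z^{\pm1}]=\Np H$. Hence
$x\in\Np\,\psi(p_y)$.

The groups $\SL(2,i)$ generate $G[z^{\pm1}]$ and preserve $\sQ$, so every
regular point comes from $\sQ(\K)$. By Proposition \ref{points} and its mirror
image, a point of $\sQ(\K)$ maps to $\cD(y,u)$ exactly when it lies in
$\bO(u)\cap\bO^-(y)\subset\sQ(y,u)$. The set $\psi\sQ(y,u)$ is closed by
Proposition \ref{emb}. By density it contains all of $\cD(y,u)$.
\end{proof}

A Drinfeld--Pl\"ucker datum of degree $\beta$ is a family of invertible
subsheaves $\mathcal L^\la\subset V(\la)\otimes\cO_{\mathbb P^1}$ of degree
$\pr{w_0\beta,\la}$, for $\la\in P_+$, such that
$\mathcal L^{\la+\mu}=\mathcal L^\la\otimes\mathcal L^\mu$ under the
inclusions of Weyl modules $V(\la+\mu)\subset V(\la)\otimes V(\mu)$. It is
determined by its members in $V_i=V(-w_0\varpi_i)$, and the only condition on
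these is that they define a $\K(z)$-point of the flag variety. So the data
form the closed set
\begin{equation}\label{QM}
\cD\cap\prod_{i\in\tI}\mathbb P\bigl(V_i[z]_{\le\pr{\beta,\varpi_i}}\bigr).
\end{equation}
With its reduced structure, this is the variety of quasi-maps of degree
$\beta$.

\begin{thm}\label{DP}
For $\beta\in Q^\vee_+$, the map $\psi$ is an isomorphism from
$\sQ(w_0t_\beta,e)$ onto the variety \eqref{QM}.
\end{thm}

\begin{proof}
By Corollary \ref{red} and Proposition \ref{emb}, it suffices to compare
$\K$-points. For $\epsilon\ne0$, the point with $x_i=(z+\epsilon)v_i$ and
$x_j=v_j$ $(j\ne i)$ lies in the projective scheme $\sQ(t_{\al_i^\vee},e)$.
Letting $\epsilon\to0$ gives $p_{t_{\al_i^\vee}}\in\bQ(e)$. Using the maps
$\tau_\gamma$ and the action of $G[\![z]\!]$, we see that $\bQ(e)$ contains
$\bO(ut_\gamma)$ for all $u\in W$ and $\gamma\in Q^\vee_+$.

On $\bO(ut_\gamma)$, the order of $x_i$ at $0$ is $\pr{\gamma,\varpi_i}$.
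Hence a point of $\cD$ lies in $\bQ(e)$ exactly when all $x_i\in V_i[z]$. By
the mirror image and $\tau_\beta$, it lies in $\bQ^-(w_0t_\beta)$ exactly when
$\deg x_i\le\pr{\beta,\varpi_i}$ for all $i$.
\end{proof}

\section{Normality of Richardson varieties}

We continue to work over $\K$, and we identify $\sQ(\K)$ with $\cD$. Fix a
one-parameter subgroup of $T$ that pairs positively with all $\al_i$
$(i\in\tI_\af)$. It grades $\K[\bN^-]$ and each $\K[\bO^-(u)]$ by nonnegative
integers, with finite-dimensional pieces and with $\K$ in degree zero. In this
section, degrees of functions refer to this grading.

\subsection{The ends of a Richardson variety}

\begin{prop}\label{slice}
The open affine subset $Y(u,w)=\sQ(u,w)\cap\bO^-(u)$ of $\sQ(u,w)$ is nonempty
if and only if $u\preceq w$. In that case it contains $p_u$, it meets
$\bO(w)$, and it is irreducible and normal.
\end{prop}

\begin{proof}
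Put $Y=Y(u,w)$. It is closed and $T$-stable in $\bO^-(u)$. If it is nonempty,
it therefore contains $p_u$, and $u\preceq w$ by Proposition \ref{points}.

Now assume $u\preceq w$. For $\gamma\gg0$ put
\[
u_\gamma=uz^\gamma,\qquad w_\gamma=wz^\gamma,\qquad
Y_\gamma=\Fl(u_\gamma,w_\gamma)\subset\Np\cap u_\gamma\Np u_\gamma^{-1}.
\]
Consider the $T$-equivariant morphism $\eta_\gamma:Y_\gamma\to\bO^-(u)$,
$n\mapsto np_u$. Fix an integer $d$. We prove three claims for $\gamma\gg0$.

\smallskip
(a) \emph{$\eta_\gamma$ maps $Y_\gamma$ to $Y$, and its image meets $\bO(w)$.}
For $n$ in a dense subset of $Y_\gamma$, we have
$nu_\gamma\in\bI w_\gamma\bI$. Moreover
$\bI\subset B[\![z]\!]N^-(\!(z)\!)$, and
$w_\gamma B[\![z]\!]w_\gamma^{-1}\subset\bI$ for $\gamma\gg0$. Hence
$nu\in\bI wN^-(\!(z)\!)$. By Lemma \ref{dense}, $np_u\in\bO(w)\cap Y$. Since
$Y$ is closed and $Y_\gamma$ is reduced, (a) follows.

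\smallskip
(b) \emph{$\eta_\gamma^*:\K[Y]\to\K[Y_\gamma]$ is surjective in degrees
$\le d$.} Factor $n\in Y_\gamma$ as $n'n''$ with $n'\in\bB^-_u$ and
$n''\in\bS^-_u$. The coordinates of $n'$ and $n''$ generate $\K[Y_\gamma]$.
Those of $n'$ come from $\K[Y]$, by the mirror image of Lemma \ref{cell}.
Applying \eqref{iwa} to $u_\gamma^{-1}nu_\gamma\in\bI^-$, and using uniqueness
of the factorization, we find
\[
n''\in uz^\gamma N^-[\![z^{-1}]\!]z^{-\gamma}u^{-1}.
\]
For $\gamma\gg0$ this group lies in an arbitrarily deep congruence subgroup.
So the coordinates of $n''$ of degree at most $d$ vanish on $Y_\gamma$.

\smallskip
(c) \emph{$\eta^*_\gamma$ is injective in degrees $\le d$.} The scheme $Y$ is
reduced by Corollary \ref{red}. It is a union of sets $\bO(y)\cap\bO^-(u)$
with $y\preceq w$, so its regular points are dense by Lemma \ref{dense}. Hence
finitely many regular points detect all nonzero functions of degree at most
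$d$. It suffices to show that a given regular point lies in the image of
$\eta_\gamma$ for $\gamma\gg0$.

Write the point as $bp_u$ with $b\in\Np$. We have $bu\in\bI ym$ for some
$y\preceq w$ and $m\in N^-(\!(z)\!)$. For $\gamma\gg0$ we have
$z^{-\gamma}mz^\gamma\in\bI$ and $yz^\gamma\le w_\gamma$. Thus
$bu_\gamma\bI\in\Fl(w_\gamma)$, so $bu_\gamma\bI=nu_\gamma\bI$ for some
$n\in Y_\gamma$. The element $n^{-1}b$ lies in
$\Np\cap u_\gamma\bI u_\gamma^{-1}$. This group is generated by the root
subgroups of the affine roots $\al<0$ with $u_\gamma^{-1}\al>0$. For
$\gamma\gg0$, the finite part of $u^{-1}\al$ is negative for all such $\al$,
so the group fixes $p_u$. Hence $bp_u=\eta_\gamma(n)$.

\smallskip
Thus, for each $d$, there is a graded homomorphism from $\K[Y]$ to a normal
domain $\K[Y_\gamma]$ which is bijective in degrees $\le d$. In particular
$\K[Y]$ has no homogeneous zero divisors, so it is a domain. Its integral
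closure is graded. Let $f/g$ be an element of it, with $f,g\in\K[Y]$
homogeneous, and take $d\ge\deg f,\deg g$. Then
$\eta_\gamma^*f/\eta_\gamma^*g$ is integral over $\K[Y_\gamma]$, so it belongs
to that ring. By (b) it equals $\eta_\gamma^*h$ for some $h$ of degree
$\deg f-\deg g$. By (c), $f=gh$. So $\K[Y]$ is normal.
\end{proof}

By the mirror image, $\sQ(v,u)\cap\bO(u)$ is either empty, or is irreducible
and normal and meets $\bO^-(v)$.

\subsection{A product decomposition at fixed points}

Let $\tQ(v,w)\subset\operatorname{Spec}R^v_w$ be the $H$-torsor over
$\sQ(v,w)$, and put $\tQ=\bigcup_{v,w}\tQ(v,w)$. For a local $\K$-algebra $A$,
an $A$-point of $\tQ(v,w)$ is a family of vectors in
$(\bW_w(\la)\cap\bW_v^-(\la))\otimes A$ which is compatible with the
coproducts and whose fundamental members are nonzero modulo the maximal ideal.
Put $\bv_u=(\bv_{u,\la})_\la$.

\begin{prop}\label{prod}
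If $p_u\in\sQ(v,w)$, then the completion of $\tQ(v,w)$ at $\bv_u$ is
isomorphic to the completion of $\tQ(v,u)\times\sQ(u,w)$ at $(\bv_u,p_u)$.
\end{prop}

\begin{proof}
All these schemes are of finite type. So it suffices to compare points with
values in an Artin local $\K$-algebra $A$ with residue field $\K$,
functorially in $A$. Put
\[
\Gamma=u\ker\bigl(B(A[z^{\pm1}])\to B(\K[z^{\pm1}])\bigr)u^{-1},\quad
\Gamma^+=\Gamma\cap\bI(A),\quad\Gamma^-=\Gamma\cap\bN^-(A).
\]
As functors of $A$, these are formally smooth groups. The Lie algebra of
$\Gamma$ is the direct sum of those of $\Gamma^+$ and $\Gamma^-$. By induction
on the length of $A$, each $g\in\Gamma$ has unique factorizations
\[
g=b_+b_-=c_-c_+\qquad(b_\pm,c_\pm\in\Gamma^\pm).
\]
The map $g\mapsto(c_+,b_-)$ is a bijection $\Gamma\to\Gamma^+\times\Gamma^-$.
Indeed, given $(c_+,b_-)$, the equation $c_-^{-1}b_+=c_+b_-^{-1}$ has exactly
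one solution $(c_-,b_+)$.

Up to a factor in $H(A)$, an element of $\Gamma^\pm$ is a point of $\bN^\pm$
with finitely many nonzero coordinates, all of them nilpotent. It is therefore
a group-like element of $U^\pm\otimes A$. It acts on $\bX(\la)\otimes A$, and
by \eqref{asc} and its mirror image it acts on $\tQ(A)$.

Consider a point of $\tQ(A)$ that reduces to $\bv_u$. By Proposition
\ref{emb}, it is determined by its Pl\"ucker image. By Lemma \ref{cell}, this
image is an $A[z^{\pm1}]$-point of $\cC$ that reduces to $(uv_i)_i$. Since
$B\subset\cC$ is open, the image is $(guv_i)_i$ for a unique $g\in\Gamma$.
Conversely, each $g\in\Gamma$ arises in this way, from the point
\[
b_+b_-\bv_u=c_-c_+\bv_u .
\]

The group $\Gamma^+$ preserves $\bW_w(\la)\otimes A$, and $\Gamma^-$ preserves
$\bW^-_v(\la)\otimes A$. So this point lies in $\tQ(v,w)$ if and only if
\[
c_+\bv_u\in\tQ(v,u)(A)\quad\text{and}\quad b_-p_u\in\sQ(u,w)(A).
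\]
By Lemma \ref{cell} and its mirror image, the $A$-points of $\tQ(v,u)$ over
$\bv_u$ and of $\sQ(u,w)$ over $p_u$ are uniquely of these forms. Thus
$g\mapsto(c_+,b_-)$ gives the required bijection.
\end{proof}

\begin{thm}\label{normal}
The scheme $\sQ(v,w)$ is nonempty if and only if $v\preceq w$. In that case it
is irreducible and normal, and the points of $\Np p_v$ are dense in it.
\end{thm}

\begin{proof}
By Proposition \ref{points}, every $T$-fixed point of $\sQ(v,w)$ is some
$p_u$. By Proposition \ref{slice} and its mirror image, $\sQ(u,w)$ and
$\sQ(v,u)$ are normal at $p_u$. Over $\K$, normality of varieties is preserved
by products and can be tested on completed local rings. So Proposition
\ref{prod} shows that $\sQ(v,w)$ is normal at $p_u$. The non-normal locus is
projective and $T$-stable, and it has no fixed point. It is therefore empty.

Each irreducible component of $\sQ(v,w)$ contains some $p_u$. The irreducible
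subset $Y(u,w)\subset\sQ(v,w)$ joins $p_u$ to $\sQ(v,w)\cap\bO(w)$, which is
irreducible by the mirror image of Proposition \ref{slice}. Thus $\sQ(v,w)$ is
connected if it is nonempty. Being normal, it is then irreducible.

In that case $\sQ(v,w)\cap\bO(w)$ meets $\bO^-(v)$, so $Y(v,w)$ is a dense
open subset. The remaining assertions follow from Proposition \ref{slice} and
Lemma \ref{dense}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
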